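\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathrsfs,proof}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\seq}{\triangleright}
\newcommand{\mto}{\multimap}
\newcommand{\bB}{\mathscr{B}}
\newcommand{\bC}{\mathscr{C}}
\newcommand{\bD}{\mathscr{D}}
\newcommand{\bM}{\mathscr{M}}
\newcommand{\cls}{\mathfrak{B}}
\newcommand{\supp}[2]{\Vdash^{#1}_{#2}}
\newcommand{\NIMLL}{\ensuremath{\mathsf{NIMLL}}}
\newcommand{\unit}{\mathrm{I}}
\newcommand{\ant}{\mathrm{ant}}

\begin{document}

\title{Prawitz's Completeness Conjecture for Intuitionistic Multiplicative Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Prawitz's Completeness Conjecture for IMLL}
\institute{}
\maketitle

\begin{abstract}
Prawitz conjectured that a semantics based on introduction rules validates only derivable inferences. This is false for intuitionistic propositional logic. We prove that it is true for intuitionistic multiplicative linear logic (IMLL) in the connectives $\otimes$ and $\mto$. The semantics is a base-extension semantics in which a tensor is supported by dividing atomic resources between its components, and in which validity is closed under substitution. Every unprovable sequent has a substitution instance that fails in a finite base. The theorem also holds when support must be witnessed by effective constructions. It fails without closure under substitution, it fails over finite bases of production rules, and it fails when the unit, additive disjunction, or the exponential is added.
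\end{abstract}

\section{Introduction}\label{sec:intro}

Proof-theoretic semantics (P-tS) explains the logical constants in terms of proof, where model-theoretic semantics explains them in terms of truth. Its guiding idea is due to Gentzen~\cite{Gentzen}: a constant means what its introduction rules say it means. Prawitz~\cite{Prawitz71,Prawitz73} turned this idea into a definition of validity. Atoms are interpreted by a \emph{base}, which is a set of inference rules for atoms. A compound formula is established in a base by meeting the premisses of an introduction rule, and an inference is valid if it can be justified in these terms whatever the base. Prawitz conjectured that every valid inference is derivable, so that the introduction rules alone determine the logic. This has been the central completeness problem of the field --- see Schroeder-Heister~\cite{SH24}.

For an illustration, take the claim `I can pay for a coffee and a newspaper'. To establish it, I divide my coins into two piles, one of which pays for the coffee and the other for the newspaper. This is the introduction rule for the tensor of linear logic~\cite{Girard}, read as a definition. If $\supp{P}{\bB}\phi$ means that the multiset of atoms $P$ supports $\phi$ in the base $\bB$, the definition is
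\begin{equation}\label{eq:split}
\supp{P}{\bB}\phi\otimes\psi \quad\text{iff}\quad \supp{P_1}{\bB}\phi \text{ and } \supp{P_2}{\bB}\psi \text{ for some division } P=P_1,P_2.
\end{equation}

Validity may be defined for arguments or through a relation of support between bases and formulas; Piccolomini d'Aragona~\cite{Piccolomini} compares the two. The second approach, \emph{base-extension semantics} (B-eS), is the one taken here. In this setting, Piecha, de Campos Sanz, and Schroeder-Heister~\cite{PSS,PS19} refuted the conjecture for intuitionistic propositional logic (IPL). Sandqvist~\cite{Sandqvist} obtained a complete semantics for IPL by defining disjunction through its \emph{elimination} rule. Stafford et al.~\cite{Stafford} survey the logics that arise from the two choices.

The P-tS of substructural logics began with the B-eS of Gheorghiu, Gu, and Pym~\cite{GGP} for IMLL. They consider clause~\eqref{eq:split} and note that it is sound. Since Sandqvist's method of proving completeness does not apply to it, they adopt a clause modelled on the elimination rule. Later semantics for intuitionistic linear logic~\cite{Buzoku}, classical linear logic~\cite{BPP,Piotrovskaya}, and general sequent systems~\cite{BCP} treat the tensor in the same way. This leaves open whether the introduction rules determine the logic.

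We show that they do. Following Piecha et al.~\cite{PSS}, call a sequent \emph{valid} if all of its substitution instances are supported. Our main result (Theorems~\ref{thm:sound} and~\ref{thm:complete}) is that, with clause~\eqref{eq:split} and the bases of~\cite{GGP},
\begin{center}
a sequent in $\otimes$ and $\mto$ is valid \quad iff \quad it is provable in IMLL.
\end{center}
The same is true if support is read constructively (Theorem~\ref{thm:effective}). The result depends on atomic rules that discharge assumptions (Theorem~\ref{thm:production}), and it does not extend to the unit, additive disjunction, or the exponential (Proposition~\ref{prop:connectives}).

The usual completeness proof names each subformula by an atom and simulates natural deduction in a base. That cannot work for~\eqref{eq:split}, because a single atom cannot be divided into two non-empty parts. We instead replace each atom by a Horn formula with many outputs, and build a base in which every derivation of a certain atom contains a correct proof net for the given sequent.

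Several ingredients have precedents. Our nets are a shallow form of Lamarche's essential nets~\cite{Lamarche,MurawskiOng}, and we test them with switchings in the manner of Danos and Regnier~\cite{DanosRegnier}. Refuting an incorrect net by instantiating its atoms is familiar from full completeness theorems~\cite{AJ}. Those theorems assume that one witness works uniformly for all instances. Validity provides no such uniformity, and the main work is to force it from inside a single instance. The product of the Lambek calculus is also interpreted by division in the language models for which Pentus~\cite{Pentus} proved completeness. There, however, a valuation may be chosen freely and then stays fixed, whereas in B-eS an implication must survive every extension of the base.

Section~\ref{sec:ipl} recalls why the conjecture fails for IPL. Section~\ref{sec:imll} presents IMLL and the nets we use. Section~\ref{sec:semantics} defines the semantics and treats soundness and completeness. Section~\ref{sec:revisited} varies the definitions, and Section~\ref{sec:conclusion} concludes. Proofs omitted from these sections are given in full in the appendices.

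\section{Introduction-based Semantics for IPL}\label{sec:ipl}

This section is motivation only. For IPL, the introduction rules give the following clauses, where $\vdash_{\bB}$ is derivability in the base $\bB$:
\[
\begin{array}{l@{\quad}c@{\quad}l}
\Vdash_{\bB} p & \text{iff} & \vdash_{\bB} p\\
\Vdash_{\bB} \phi\land\psi & \text{iff} & \Vdash_{\bB}\phi \text{ and } \Vdash_{\bB}\psi\\
\Vdash_{\bB} \phi\lor\psi & \text{iff} & \Vdash_{\bB}\phi \text{ or } \Vdash_{\bB}\psi\\
\Vdash_{\bB} \phi\to\psi & \text{iff} & \text{for every } \bC\supseteq\bB, \text{ if } \Vdash_{\bC}\phi, \text{ then } \Vdash_{\bC}\psi
\end{array}
\]
Under these clauses atoms do not behave as variables. A base that supports $p\to q\lor r$ also supports $(p\to q)\lor(p\to r)$, because one of the disjuncts has to be chosen as soon as $p$ is added as an axiom. This inference depends on $p$ being an atom, so it should not count as logical. Accordingly, Piecha et al.~\cite{PSS} require validity to be closed under substitution.

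For IPL, this does not rescue the conjecture. With rules that may discharge assumptions, they show that Harrop's rule
\[
\infer{(\neg\phi\to\psi)\lor(\neg\phi\to\chi)}{\neg\phi\to\psi\lor\chi}
\]
is valid under substitution, although it is not derivable.

Clause~\eqref{eq:split} also contains a choice, namely that of a division, and it too makes atoms special (Proposition~\ref{prop:atoms}). The question is whether some linear counterpart of Harrop's rule survives all substitutions.

\section{Intuitionistic Multiplicative Linear Logic}\label{sec:imll}

Fix a countably infinite set of atoms. Until Section~\ref{sec:connectives}, IMLL is taken without its unit. All multisets are finite, and their union is written with a comma or with $\biguplus$.

\subsection{Natural Deduction}

\begin{definition}[Formula, Sequent]
Formulas are given by $\phi::=p\mid\phi\otimes\phi\mid\phi\mto\phi$, where $p$ is an atom. A \emph{sequent} $\Gamma\seq\phi$ consists of a multiset of formulas $\Gamma$ and a formula $\phi$. We write $\Gamma\vdash\phi$ if it is provable in the system \NIMLL{} of Figure~\ref{fig:nd}.
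\end{definition}

\begin{figure}[t]
\hrule\vspace{1mm}
\[
\infer[\mathsf{ax}]{\phi\seq\phi}{}
\qquad
\infer[\mto_{\mathsf I}]{\Gamma\seq\phi\mto\psi}{\Gamma,\phi\seq\psi}
\qquad
\infer[\mto_{\mathsf E}]{\Gamma,\Delta\seq\psi}{\Gamma\seq\phi\mto\psi & \Delta\seq\phi}
\]
\[
\infer[\otimes_{\mathsf I}]{\Gamma,\Delta\seq\phi\otimes\psi}{\Gamma\seq\phi & \Delta\seq\psi}
\qquad
\infer[\otimes_{\mathsf E}]{\Gamma,\Delta\seq\chi}{\Gamma\seq\phi\otimes\psi & \Delta,\phi,\psi\seq\chi}
\]
\hrule
\caption{The System \NIMLL{} without the Unit}\label{fig:nd}
\end{figure}

Cut is derivable from $\mto_{\mathsf I}$ and $\mto_{\mathsf E}$, and provability is closed under substitution. The bracketing and order of iterated tensors will never matter.

To show that particular sequents are unprovable, we use the equivalent cut-free sequent calculus~\cite{Troelstra} and van Benthem's count~\cite{vanBenthem}. The count takes values in the free abelian group on the atoms:
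\[
\#p=p,\qquad \#(\phi\otimes\psi)=\#\phi+\#\psi,\qquad \#(\phi\mto\psi)=\#\psi-\#\phi.
\]
By induction on proofs, $\Gamma\vdash\phi$ implies $\sum_{\gamma\in\Gamma}\#\gamma=\#\phi$.

\subsection{Flat Sequents and Linkings}\label{sec:flat}

\begin{definition}[Flat Sequent]
A \emph{clause} is a formula
\[
a_1\otimes\dots\otimes a_k\mto b_1\otimes\dots\otimes b_m
\]
in which the $a$'s and $b$'s are atoms, $k\geq0$, and $m\geq1$; for $k=0$ it is just $b_1\otimes\dots\otimes b_m$. A \emph{binder} is a formula $(a\mto b)\mto c$ in which $a,b,c$ are atoms. A sequent $\Sigma\seq g$ is \emph{flat} if $g$ is an atom and $\Sigma$ consists of clauses and binders.
\end{definition}

A flat sequent determines a set of \emph{vertices}. Each vertex has its own \emph{inputs} and \emph{outputs}, and each of these has an atom as its \emph{sort}.
\begin{itemize}
\item Each occurrence of a clause in $\Sigma$ is a vertex, with inputs of sorts $a_1,\dots,a_k$ and outputs of sorts $b_1,\dots,b_m$.
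\item Each occurrence of a binder in $\Sigma$ is a vertex, with one input of sort $b$ and one output of sort $c$. It comes with a further vertex, its \emph{variable}, which has no input and one output of sort $a$.
\item There is a \emph{goal} vertex, with one input of sort $g$ and no output.
\end{itemize}

\begin{definition}[Linking]
A \emph{linking} is a sort-preserving bijection $\ell$ from the inputs to the outputs. It defines a directed graph with, for each input $j$, an edge from the vertex of $\ell(j)$ to the vertex of $j$. The linking is \emph{correct} if this graph is acyclic and every path from a variable to the goal passes through the binder of that variable.
\end{definition}

We need two facts, both variants of standard ones. They are proved in Appendix~\ref{app:flat}.
\begin{description}
\item[Flat] For every sequent $\Gamma\seq\phi$ there is a flat sequent $\Sigma\seq g$ that is derivable from it by the rules of \NIMLL{} and such that $\Sigma\vdash g$ implies $\Gamma\vdash\phi$.
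\item[Net] A flat sequent that has a correct linking is provable.
\end{description}

\begin{example}\label{ex:net}
Consider the flat sequent
\[
p\mto q\otimes q,\quad (p\mto q)\mto r,\quad r\otimes q\mto g\ \seq\ g.
\]
It has two linkings. In both, the variable feeds the first clause, one output of that clause feeds the binder, and the other feeds the last clause. Through this other output the variable reaches the goal while avoiding its binder, so neither linking is correct.
\end{example}

\section{Introduction-based Semantics for IMLL}\label{sec:semantics}

We define support in Section~\ref{sec:support}, and treat soundness in Section~\ref{sec:sound} and completeness in Section~\ref{sec:complete}.

\subsection{Support in a Base}\label{sec:support}

Bases and derivability are those of~\cite{GGP}, with the premisses of a rule taken as a list. The letters $P,S,T,U$ range over multisets of atoms.

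\begin{definition}[Base]
An \emph{atomic rule} has the form $(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p$ with $n\geq0$. It is a \emph{production rule} if every $P_i$ is empty. A \emph{base} is a set of atomic rules.
\end{definition}

\begin{definition}[Derivability in a Base]
The relation $\vdash_{\bB}$ is generated by:
\begin{description}
\item[Ref] $p\vdash_{\bB}p$.
\item[App] If $(P_1\seq p_1,\dots,P_n\seq p_n)\Rightarrow p$ is in $\bB$ and $S_i,P_i\vdash_{\bB}p_i$ for all $i$, then $S_1,\dots,S_n\vdash_{\bB}p$.
\end{description}
\end{definition}

Derivability is preserved when the base grows. It is also closed under \emph{atomic cut}: if $S\vdash_{\bB}p$ and $T,p\vdash_{\bB}q$, then $S,T\vdash_{\bB}q$. To see this, follow the assumption $p$ up to its instance of Ref and insert the first derivation there.

The class of permitted bases is a parameter of the semantics.

\begin{definition}[Support, Validity]
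Let $\cls$ be a class of bases. For $\bB\in\cls$, the relation $\supp{P}{\bB}\phi$ is defined by induction on $\phi$ in Figure~\ref{fig:support}. A sequent $\phi_1,\dots,\phi_n\seq\phi$ is \emph{supported over $\cls$} if, for all $\bB\in\cls$ and all $U_1,\dots,U_n$,
\[
\supp{U_i}{\bB}\phi_i \text{ for every } i \qquad\text{implies}\qquad \supp{U_1,\dots,U_n}{\bB}\phi.
\]
It is \emph{valid over $\cls$} if all of its substitution instances are supported over $\cls$.
\end{definition}

\begin{figure}[t]
\hrule\vspace{1mm}
\[
\begin{array}{r@{\qquad}l@{\quad}c@{\quad}l}
(\mathrm{At}) & \supp{P}{\bB}p & \text{iff} & P\vdash_{\bB}p\\[1mm]
(\otimes) & \supp{P}{\bB}\phi\otimes\psi & \text{iff} & P=P_1,P_2 \text{ for some } P_1,P_2\\
&&& \text{with } \supp{P_1}{\bB}\phi \text{ and } \supp{P_2}{\bB}\psi\\[1mm]
(\mto) & \supp{P}{\bB}\phi\mto\psi & \text{iff} & \text{for all } \bC\in\cls \text{ with } \bC\supseteq\bB \text{ and all } U,\\
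&&& \text{if } \supp{U}{\bC}\phi, \text{ then } \supp{P,U}{\bC}\psi
\end{array}
\]
\hrule
\caption{Introduction-based Support}\label{fig:support}
\end{figure}

An immediate induction shows that support is \emph{monotone}: $\supp{P}{\bB}\phi$ implies $\supp{P}{\bC}\phi$ whenever $\bB\subseteq\bC$ are in $\cls$. When $\cls$ is the class of all bases, the clauses differ from those of~\cite{GGP} only in $(\otimes)$. The following shows that closure under substitution cannot be omitted.

\begin{proposition}\label{prop:atoms}
The sequent $p\mto q\otimes q\seq(p\mto q)\otimes q$ is supported over every class of bases, but it is not provable.
\end{proposition}

\begin{proof}
Let $\supp{S}{\bB}p\mto q\otimes q$. Since $\supp{p}{\bB}p$, the multiset $S,p$ divides into two parts that each derive $q$. The added $p$ lies in one of them, so $S=S_1,S_2$ with $S_1,p\vdash_{\bB}q$ and $S_2\vdash_{\bB}q$. Atomic cut gives $\supp{S_1}{\bB}p\mto q$, as required. The last rule of a cut-free proof would need one of $\vdash p$, $\vdash q$, and $\vdash p\mto q$, and the count excludes all three. \qed
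\end{proof}

\subsection{Soundness}\label{sec:sound}

\begin{theorem}[Soundness]\label{thm:sound}
Over any class of bases, both the supported and the valid sequents are closed under the rules of \NIMLL. In particular, every provable sequent is valid.
\end{theorem}

\begin{proof}
Consider supported sequents first. The rules $\mathsf{ax}$, $\otimes_{\mathsf I}$, and $\otimes_{\mathsf E}$ follow directly from the definitions, and $\mto_{\mathsf E}$ follows from $(\mto)$ with $\bC=\bB$. For $\mto_{\mathsf I}$, suppose that $U_1,\dots,U_n$ support the members of $\Gamma$ in $\bB$ and that $\supp{U}{\bC}\phi$ with $\bC\supseteq\bB$. By monotonicity, the $U_i$ support the members of $\Gamma$ in $\bC$. The premiss then gives $\supp{U_1,\dots,U_n,U}{\bC}\psi$. The claim about valid sequents follows, since substitution takes instances of a rule to instances of that rule. \qed
\end{proof}

\subsection{Completeness}\label{sec:complete}

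\begin{theorem}[Completeness]\label{thm:complete}
Let $\cls$ contain all finite bases. If $\Gamma\seq\phi$ is valid over $\cls$, then $\Gamma\vdash\phi$.
\end{theorem}

Fix a flat sequent $\Sigma\seq g$, and let $O$ be its set of outputs. We construct a substitution $\sigma$, a finite base $\bM$, a multiset $K$, and an atom $e$. All atoms introduced below are distinct.

The difficulty is the one seen in Proposition~\ref{prop:atoms}. A resource given to a clause with two outputs can be passed on to only one of them. We therefore run many copies of the sequent side by side, one for each way of making these choices, and then force all copies to use the same linking.

\paragraph{The substitution.}
A \emph{switching} chooses one output of every vertex other than the goal. Let $\Lambda$ consist of two copies of each switching, so that $|\Lambda|\geq2$. We call its elements \emph{layers} and write $i(\nu)$ for the output of $\nu$ chosen by the layer $i$.

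A \emph{point} is a function $f\colon O\to\Lambda$. Take an atom $x_f$ for each point $f$, and an atom $y_{p,i}$ for each atom $p$ of $\Sigma\seq g$ and each layer $i$. Put
\[
\sigma(p)\ :=\ \Big(\bigotimes_{f}x_f\Big)\mto\Big(\bigotimes_{i\in\Lambda}y_{p,i}\Big).
\]
A \emph{pattern} is a function $\rho$ from points to layers, and $X(\rho,i)$ denotes the multiset of those $x_f$ with $\rho(f)=i$. Each output $o$ gives a pattern $\varepsilon_o\colon f\mapsto f(o)$. These patterns are called \emph{pure}, and we write $L(o,i)$ for $X(\varepsilon_o,i)$.

Patterns describe all the ways of supporting $\sigma(p)$.

\begin{lemma}\label{lem:pattern}
For $\bC\in\cls$, we have $\supp{S}{\bC}\sigma(p)$ iff there are a pattern $\rho$ and a division $S=\biguplus_{i\in\Lambda}S_i$ such that $S_i,X(\rho,i)\vdash_{\bC}y_{p,i}$ for every layer $i$.
\end{lemma}

\paragraph{The base.}
A \emph{wire} of a vertex $\nu$ is a pair $(o,i)$ of an output of $\nu$ and a layer. For each $\nu$ other than the goal, fix one of its wires, $w_\nu$.

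A \emph{report} $r$ for a vertex $\nu$ assigns a pattern $\rho_j$ to each input $j$ of $\nu$. If $\nu$ is a binder with variable $v$, the report also specifies a division $K_v=\biguplus_{i\in\Lambda}V_i$ of the keys of $v$. Here the \emph{keys} of a vertex $\nu$ other than the goal form the set
\[
K_\nu:=\{k_{r,w}\mid r\text{ a report for }\nu,\ w\text{ a wire of }\nu\}
\]
of new atoms. There is no circularity, since a variable has only the empty report. Each report $r$ divides $K_\nu$ among the wires of $\nu$: for $w\neq w_\nu$, let $K(r,w)$ consist of $k_{r,w}$ alone, and let $K(r,w_\nu)$ consist of all the remaining keys of $\nu$.

For an input $j$ of sort $p$ and a layer $i$, the \emph{probe} of $r$ at $(j,i)$ is
\[
Q_r(j,i)\ :=\quad X(\rho_j,i),\,V_i\ \seq\ y_{p,i},
\]
where $V_i$ is empty unless $\nu$ is a binder. If $\nu$ is not the goal, each probe of $r$ is \emph{assigned} to a wire of $\nu$ as follows:
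\begin{itemize}
\item if all the patterns of $r$ are pure, $Q_r(j,i)$ is assigned to $(i(\nu),i)$;
\item otherwise, every probe of $r$ is assigned to $w_\nu$.
\end{itemize}
The base $\bM$ consists of the rules in Figure~\ref{fig:M}; it is finite. Finally, let $K$ be the union of the $K_\nu$ over the clauses and binders $\nu$ of $\Sigma$. The keys of variables are not in $K$.

\begin{figure}[t]
\hrule\vspace{2mm}
For each report $r$ for a vertex other than the goal, and each wire $w=(o,i)$ of that vertex, with $o$ of sort $p$:
\[
\mathsf W(r,w):\quad\big(\,(\seq k)_{k\in K(r,w)},\ (\seq x)_{x\in L(o,i)},\ \text{the probes of $r$ assigned to $w$}\,\big)\Rightarrow y_{p,i}
\]
For each report $r$ for the goal:
\[
\mathsf G(r):\quad\big(\,\text{all the probes of $r$}\,\big)\Rightarrow e
\]
\hrule
\caption{The Base $\bM$}\label{fig:M}
\end{figure}

\begin{example}
Return to Example~\ref{ex:net}, and suppose that a derivation of $K\vdash_{\bM}e$ followed one linking in every layer. Take a layer that chooses the output of $p\mto q\otimes q$ which bypasses the binder. In that layer a key of the variable is used and never discharged, which is impossible. A derivation might try to avoid this by following one linking in some layers and the other linking in the rest. The probes of the binder would then be answered by two different outputs. But a family of sets $L(o_i,i)$, for $i\in\Lambda$, contains every $x_f$ only if all the $o_i$ are equal, and the probes of the binder must discharge every $x_f$.
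\end{example}

The theorem follows from \textbf{Flat}, \textbf{Net}, and two further claims, which are proved in Appendix~\ref{app:complete}.
\begin{description}
\item[Test] If $\sigma(\Sigma)\seq\sigma(g)$ is supported over $\cls$, then $K\vdash_{\bM}e$.
\item[Read] If $K\vdash_{\bM}e$, then $\Sigma\seq g$ has a correct linking.
\end{description}
\textbf{Test} holds because $\bM$ has rules for every report. An extension of $\bM$ may support $\sigma(p)$ in any pattern, and the keys are ready for all of them. \textbf{Read} holds because, in $\bM$ itself, only pure patterns can be used. A pure pattern names an output, and it names the same one in every layer.

\begin{proof}[of Theorem~\ref{thm:complete}]
Let $\Gamma\seq\phi$ be valid over $\cls$, and take $\Sigma\seq g$ from \textbf{Flat}. By Theorem~\ref{thm:sound}, it is valid too, so its instance under $\sigma$ is supported. By \textbf{Test} and \textbf{Read}, it has a correct linking. Hence $\Sigma\vdash g$ by \textbf{Net}, and $\Gamma\vdash\phi$ by \textbf{Flat}. \qed
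\end{proof}

\begin{remark}
Of the bases other than $\bM$, the proof uses only that derivability is monotone and is closed under Ref, App, and atomic cut. The theorem therefore remains true for richer formats of atomic rules that have these properties and leave $\vdash_{\bM}$ unchanged.
\end{remark}

\section{Introduction-based Semantics for IMLL, revisited}\label{sec:revisited}

We now vary, in turn, the reading of the clauses, the bases, and the language.

\subsection{Constructions}

On a constructive reading, an implication is established by an effective operation. This changes the meaning of nested implications in both directions, so completeness for it is not a formal consequence of Theorem~\ref{thm:complete}.

\begin{definition}[Construction]
Let all bases be finite. A \emph{construction} from $P$ in $\bB$
\begin{itemize}
\item of $p$ is a derivation of $P\vdash_{\bB}p$;
\item of $\phi\otimes\psi$ is a division $P=P_1,P_2$, with constructions in $\bB$ of $\phi$ from $P_1$ and of $\psi$ from $P_2$;
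\item of $\phi\mto\psi$ is a program that, given $\bC\supseteq\bB$, a multiset $U$, and a construction of $\phi$ from $U$ in $\bC$, returns a construction of $\psi$ from $P,U$ in $\bC$.
\end{itemize}
A sequent is \emph{constructively valid} if each of its substitution instances $\phi_1,\dots,\phi_n\seq\phi$ has a program that, given $\bB$, multisets $U_i$, and constructions of the $\phi_i$ from the $U_i$ in $\bB$, returns a construction of $\phi$ from $U_1,\dots,U_n$ in $\bB$.
\end{definition}

\begin{theorem}\label{thm:effective}
A sequent is constructively valid iff it is provable.
\end{theorem}

The reason is that the proofs above are effective; see Appendix~\ref{app:revisited}.

\subsection{Production Rules}

The base $\bM$ relies on discharging assumptions. For finite bases, this cannot be avoided.

\begin{theorem}\label{thm:production}
The sequent $p\otimes p\mto p\otimes p\seq p\mto p$ is not provable, but it is valid over the class of finite bases of production rules.
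\end{theorem}

The proof, in Appendix~\ref{app:revisited}, shows that over such bases any support for $\chi\mto\chi$ decomposes into supports for formulas $a\mto a$, where $a$ is an atom of $\chi$.

\subsection{Further Connectives}\label{sec:connectives}

The introduction rules for the unit, additive disjunction, and the exponential give these clauses:
\[
\begin{array}{l@{\quad}c@{\quad}l}
\supp{P}{\bB}\unit & \text{iff} & P=\emptyset\\[1mm]
\supp{P}{\bB}\phi\oplus\psi & \text{iff} & \supp{P}{\bB}\phi \text{ or } \supp{P}{\bB}\psi\\[1mm]
\supp{P}{\bB}{!}\phi & \text{iff} & P=\emptyset \text{ and } \supp{\emptyset}{\bB}\phi
\end{array}
\]

\begin{proposition}\label{prop:connectives}
If any one of $\unit$, $\oplus$, and $!$ is added to the language, then some sequent is valid over every class of bases but unprovable in intuitionistic linear logic.
\end{proposition}

For $\unit$ and $\oplus$, the obstructions are of the kind known from language models of the Lambek calculus~\cite{KKS}. The details are in Appendix~\ref{app:revisited}.

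\section{Conclusion}\label{sec:conclusion}

Prawitz's conjecture asks whether introduction rules are enough to determine a logic. We have shown that, for linear tensor and implication, they are. Defining the tensor by division of resources gives a sound and complete B-eS once validity is closed under substitution. This holds for finite or arbitrary bases, and on the constructive reading. In particular, a connective whose clause involves a choice need not share the fate of intuitionistic disjunction.

The elimination-based semantics of~\cite{GGP} and the present one thus agree on the logic of $\otimes$ and $\mto$, for different reasons. The former treats atoms as variables from the outset and also accommodates the unit. In the latter atoms are special, but compound formulas can be made generic enough to refute every unprovable sequent.

We have not settled the addition of additive conjunction, the affine and non-commutative variants, or the case of infinite bases of production rules. Nor have we treated the formulation of validity in terms of arguments and reductions, whose outcome may depend on which reductions are allowed.

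\appendix

\section{Omitted Proofs from Section~\ref{sec:flat}}\label{app:flat}

\begin{proof}[of \textbf{Flat}]
Give each compound subformula $\chi$ of $\Gamma\seq\phi$ its own fresh atom $\chi^\flat$, and put $p^\flat=p$ for atoms. Define multisets of clauses and binders by $D^+(p)=D^-(p)=\emptyset$ and
\begin{align*}
D^+(\chi\otimes\xi)&=D^+(\chi),\ D^+(\xi),\ \chi^\flat\otimes\xi^\flat\mto(\chi\otimes\xi)^\flat\\
D^-(\chi\otimes\xi)&=D^-(\chi),\ D^-(\xi),\ (\chi\otimes\xi)^\flat\mto\chi^\flat\otimes\xi^\flat\\
D^+(\chi\mto\xi)&=D^-(\chi),\ D^+(\xi),\ (\chi^\flat\mto\xi^\flat)\mto(\chi\mto\xi)^\flat\\
D^-(\chi\mto\xi)&=D^+(\chi),\ D^-(\xi),\ (\chi\mto\xi)^\flat\otimes\chi^\flat\mto\xi^\flat.
\end{align*}
A simultaneous induction on $\chi$ gives $D^+(\chi),\chi\vdash\chi^\flat$ and $D^-(\chi),\chi^\flat\vdash\chi$.

Let $g=\phi^\flat$, and let $\Sigma$ consist of $D^+(\phi)$ together with $\gamma^\flat,D^-(\gamma)$ for each occurrence $\gamma$ in $\Gamma$. Then $\Sigma\seq g$ is flat, and it follows from $\Gamma\seq\phi$ by cuts with the sequents just proved.

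Conversely, suppose $\Sigma\vdash g$, and substitute $\chi$ for each $\chi^\flat$. Every member of a multiset $D^\pm$ becomes a theorem, of the form $\theta\mto\theta$ or $(\chi\mto\xi)\otimes\chi\mto\xi$. Cutting these theorems leaves $\Gamma\vdash\phi$. \qed
\end{proof}

\begin{proof}[of \textbf{Net}]
We use one observation about acyclic linkings. Let $\Delta$ be a set of clause vertices such that exactly one edge leaves $\Delta$, of sort $b$, and the edges entering $\Delta$ have sorts $c_1,\dots,c_k$. Then
\begin{equation}\label{eq:circuit}
\Delta,c_1,\dots,c_k\vdash b.
\end{equation}
Indeed, take the clauses in a topological order. By $\otimes_{\mathsf I}$, $\mto_{\mathsf E}$, and $\otimes_{\mathsf E}$, each in turn exchanges the sorts of its inputs for the sorts of its outputs.

We now argue by induction on the number of binders. If there are none, apply~\eqref{eq:circuit} to all of $\Sigma$. Otherwise, by acyclicity, there is a binder $\beta=(a\mto b)\mto c$ that cannot be reached from any other binder. Let $v$ be its variable, and let $R$ be the set of vertices, including $v$, that are reachable from $v$ by paths that do not meet $\beta$.

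Every vertex other than the goal has an outgoing edge, so every path extends to the goal. By correctness, the goal is not in $R$, and every vertex of $R$ has a path to $\beta$. Hence $R$ contains no binder. It contains no variable other than $v$, since variables have no inputs. So $\Delta:=R\setminus\{v\}$ consists of clauses.

Every edge leaving $R$ ends at $\beta$. There is thus exactly one such edge, and it has sort $b$. Let $c_1,\dots,c_k$ be the sorts of the edges entering $R$. Then $\Delta,a,c_1,\dots,c_k\vdash b$; this is~\eqref{eq:circuit} if $\Delta$ is non-empty, and an axiom otherwise. Therefore
\[
\Delta,\beta\vdash\theta,\qquad\text{where $\theta$ is the clause } c_1\otimes\dots\otimes c_k\mto c.
\]

Replace $\Delta,\beta$ by $\theta$ in $\Sigma$. The new sequent has a linking whose graph is obtained by contracting $R\cup\{\beta\}$ to the vertex $\theta$. A path or cycle in the new graph lifts to the old one by inserting vertices of $R\cup\{\beta\}$, since each vertex of $R$ reaches $\beta$ within that set. As $R$ contains no binder, the new linking is correct. The new sequent is provable by the induction hypothesis, and a cut on $\theta$ gives $\Sigma\vdash g$. \qed
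\end{proof}

\section{Proof of Completeness}\label{app:complete}

\begin{proof}[of Lemma~\ref{lem:pattern}]
Suppose $\supp{S}{\bC}\sigma(p)$. The multiset $X$ of all the $x_f$ supports $\bigotimes_f x_f$ in $\bC$. Hence $S,X=\biguplus_i T_i$ with $T_i\vdash_{\bC}y_{p,i}$ for each $i$. A division of a union of two multisets comes from divisions of the two, so $T_i=S_i,X_i$ with $S=\biguplus_iS_i$ and $X=\biguplus_iX_i$. Each $x_f$ lies in exactly one $X_i$, and this defines $\rho$.

Conversely, suppose that $\rho$ and the $S_i$ are given. Let $\bD\supseteq\bC$ and $\supp{U}{\bD}\bigotimes_f x_f$, so that $U=\biguplus_fU_f$ with $U_f\vdash_{\bD}x_f$. By atomic cut,
\[
S_i,\ \biguplus_{\rho(f)=i}U_f\ \vdash_{\bD}\ y_{p,i}\qquad\text{for every } i.
\]
Hence $\supp{S,U}{\bD}\bigotimes_iy_{p,i}$. \qed
\end{proof}

\begin{proof}[of \textbf{Test}]
Let $\bC\supseteq\bM$ be in $\cls$. Say that $U$ \emph{meets} a report $r$ in $\bC$ if there is a division $U=\biguplus_{j,i}U_{j,i}$ such that $U_{j,i},P\vdash_{\bC}y$ for each probe $Q_r(j,i)=(P\seq y)$.

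Let $\nu$ be a vertex with outputs of sorts $b_1,\dots,b_m$, where $m\geq1$. We first show:
\begin{equation}\label{eq:meets}
\text{if $U$ meets a report for $\nu$ in $\bC$, then } \supp{K_\nu,U}{\bC}\sigma(b_1)\otimes\dots\otimes\sigma(b_m).
\end{equation}
Let $r$ be the report. For each wire $w$ of $\nu$, let $S_w$ be the union of $K(r,w)$ and of those $U_{j,i}$ whose probes are assigned to $w$. The $S_w$ form a division of $K_\nu,U$. If $w=(o,i)$ and $o$ has sort $b$, then Ref and App with $\mathsf W(r,w)$ give $S_w,L(o,i)\vdash_{\bC}y_{b,i}$. By Lemma~\ref{lem:pattern} with the pattern $\varepsilon_o$, the multiset $\biguplus_iS_{(o,i)}$ supports $\sigma(b)$ in $\bC$. This proves~\eqref{eq:meets}.

Next we show that $\supp{K_\nu}{\bM}\sigma(\nu)$ for every clause or binder $\nu$ of $\Sigma$.
\begin{itemize}
\item If $\nu$ is a clause without inputs, then $\emptyset$ meets its empty report, and~\eqref{eq:meets} applies with $\bC=\bM$.
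\item If $\nu$ is a clause with inputs of sorts $a_1,\dots,a_k$, let $\supp{U}{\bC}\sigma(a_1)\otimes\dots\otimes\sigma(a_k)$. Divide $U$ among the inputs and apply Lemma~\ref{lem:pattern} to each part. This gives a report that $U$ meets, and~\eqref{eq:meets} applies.
\item If $\nu$ is a binder $(a\mto b)\mto c$ with variable $v$, let $\supp{U}{\bC}\sigma(a)\mto\sigma(b)$. By~\eqref{eq:meets} for $v$ and its empty report, $\supp{K_v}{\bC}\sigma(a)$. Hence $\supp{U,K_v}{\bC}\sigma(b)$. Lemma~\ref{lem:pattern} gives a pattern $\rho$ and divisions $U=\biguplus_iU_i$ and $K_v=\biguplus_iV_i$ with $U_i,V_i,X(\rho,i)\vdash_{\bC}y_{b,i}$ for all $i$. So $U$ meets a report for $\nu$, and~\eqref{eq:meets} applies.
\end{itemize}

Now suppose that $\sigma(\Sigma)\seq\sigma(g)$ is supported. Since $\bM\in\cls$, we obtain $\supp{K}{\bM}\sigma(g)$. By Lemma~\ref{lem:pattern}, $K$ meets some report $r$ for the goal in $\bM$. The rule $\mathsf G(r)$ gives $K\vdash_{\bM}e$. \qed
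\end{proof}

\begin{proof}[of \textbf{Read}]
Fix a derivation of $K\vdash_{\bM}e$, drawn as a tree with its root at the bottom. Call each use of App an \emph{application}, and label it by its rule $\mathsf W(r,w)$ or $\mathsf G(r)$.

An atom in an antecedent either belongs to $K$ or is discharged by a probe further down. So it is a key or some $x_f$. No rule concludes such an atom. Hence the premisses $\seq k$ and $\seq x$ are closed by Ref, and each probe $Q$ is closed by an application $\alpha_Q$ of a rule $\mathsf W$. Since $e$ occurs in no premiss, the root is the only application of a rule $\mathsf G$.

Write $\ant(\alpha)$ for the antecedent of the conclusion of $\alpha$, and $Q^-$ for the left side of a probe $Q$. If $\alpha$ applies $\mathsf W(r,w)$ with $w=(o,i)$, then $Q^-\subseteq\ant(\alpha_Q)$ for each of its probes $Q$, and
\begin{equation}\label{eq:ant}
\ant(\alpha)=K(r,w),\ L(o,i),\ \biguplus_{Q}\big(\ant(\alpha_Q)-Q^-\big).
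\end{equation}
The same holds at the root without the first two terms.

\medskip\noindent
\emph{Step 1: each vertex acts once, under a single report.}
Summing~\eqref{eq:ant} over the tree shows that the keys used by the applications are, with multiplicity, those of $K$ together with those discharged by probes.

Let $\nu$ be a clause or binder. No probe discharges a key of $\nu$, so each key of $\nu$ is used exactly once. A key of the form $k_{r,w_\nu}$ is used by every rule for the wire $w_\nu$ and by no other rule. So there is exactly one application for $w_\nu$; let $r_\nu$ be its report. It uses all the keys of $\nu$ except the $k_{r_\nu,w}$ with $w\neq w_\nu$. Each of these can now be used only by $\mathsf W(r_\nu,w)$. Thus the applications that belong to $\nu$ are exactly one of $\mathsf W(r_\nu,w)$ for each wire $w$ of $\nu$.

In particular, each probe of the report of a binder occurs once. Together these probes discharge each key of its variable exactly once, so the same conclusion holds for variables.

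We may therefore write $\alpha(o,i)$ for the application belonging to the wire $(o,i)$, $\rho_j$ for the pattern reported at the input $j$, and $Q(j,i)$ for the probe at $(j,i)$. Closing is a bijection between the $Q(j,i)$ and the $\alpha(o,i)$. It preserves layers and sorts, since these are recorded in the atoms $y_{p,i}$.

\medskip\noindent
\emph{Step 2: pure probes leave no $x_f$ undischarged.}
Call $Q(j,i)$ \emph{pure} if $\rho_j$ is pure. Call an application \emph{tidy} if its probes, and those of all applications above it, are pure. We claim:
\begin{enumerate}
\item[(a)] if $\alpha(o,i)$ is tidy, the atoms $x_f$ in its antecedent form exactly $L(o,i)$;
\item[(b)] if $\rho_j=\varepsilon_{o'}$ and $Q(j,i)$ is closed by a tidy $\alpha(o,i)$, then $o=o'$.
\end{enumerate}
For a given $\alpha(o,i)$, (a) implies (b). Indeed, (a) gives $L(o',i)\subseteq L(o,i)$. If $o\neq o'$, then, as $|\Lambda|\geq2$, some point $f$ has $f(o')=i$ and $f(o)\neq i$, which contradicts the inclusion.

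We prove (a) by induction on the height of the subderivation. Let $Q$ be a probe of a tidy $\alpha(o,i)$. Then $Q$ is pure and $\alpha_Q$ is tidy. By (a) and (b) for $\alpha_Q$, the atoms $x_f$ in $\ant(\alpha_Q)$ are exactly those in $Q^-$. Now (a) for $\alpha(o,i)$ follows from~\eqref{eq:ant}.

\medskip\noindent
\emph{Step 3: every probe is pure.}
Suppose not, and take a topmost application $\alpha$ with an impure probe, belonging to the input $j$. Either $\alpha$ is the root or its report contains an impure pattern. In both cases, by the definition of $\bM$, \emph{all} the probes $Q(j,i)$, for $i\in\Lambda$, are premisses of $\alpha$.

Let $Q(j,i)$ be closed by $\alpha(o_i,i)$. These applications lie above $\alpha$, so they are tidy. By (a), $X(\rho_j,i)\subseteq L(o_i,i)$ for every $i$. That is, for every point $f$,
\begin{equation}\label{eq:cover}
f(o_i)=i\qquad\text{when } i=\rho_j(f).
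\end{equation}

Suppose that the $o_i$ are not all equal. Then for every output $o$ we can choose a layer $f(o)$ with $o_{f(o)}\neq o$, and this defines a point $f$. Put $i=\rho_j(f)$ and $o=o_i$. By~\eqref{eq:cover}, $f(o)=i$, so $o_{f(o)}=o$, contrary to the choice of $f$.

Hence all the $o_i$ equal one output $o$. But then~\eqref{eq:cover} says that $\rho_j=\varepsilon_o$, a contradiction.

\medskip\noindent
\emph{Step 4: the patterns form a correct linking.}
All applications are now tidy. By (b), for each input $j$ there is an output $\ell(j)$ such that $Q(j,i)$ is closed by $\alpha(\ell(j),i)$ in \emph{every} layer $i$. By Step~1, $\ell$ is a linking.

All reports have only pure patterns, so their probes are assigned according to the switchings. Thus, if $j$ is an input of $\nu$, the application immediately below $\alpha(\ell(j),i)$ is $\alpha(i(\nu),i)$, or the root if $\nu$ is the goal.

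Suppose that the graph of $\ell$ has a cycle, which we may take to have no repeated vertex. Choose a layer $i$ that selects, at each vertex of the cycle, the output by which the cycle leaves. Descending from the application of one of these outputs in layer $i$, we follow the cycle and return to that application. This is impossible in a tree.

Finally, suppose that a path leads from a variable $v$ to the goal and avoids the binder $\beta$ of $v$. It has no repeated vertex, so some layer $i$ selects the outputs along it. Let $o$ be the output of $v$. The branch from $\alpha(o,i)$ to the root consists of applications belonging to vertices on the path. The antecedent of $\alpha(o,i)$ contains a key of $v$, and only probes of $\beta$ discharge such keys. By~\eqref{eq:ant}, this key remains in the antecedent at the root. But $K$ contains no key of a variable. Hence $\ell$ is correct. \qed
\end{proof}

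\section{Omitted Proofs from Section~\ref{sec:revisited}}\label{app:revisited}

\begin{proof}[of Theorem~\ref{thm:effective}]
The claims \textbf{Flat}, \textbf{Net}, and \textbf{Read} do not mention support. It remains to check the other steps with constructions in place of support.

A construction in $\bB$ is also one in every extension of $\bB$. The cases of Theorem~\ref{thm:sound} combine programs by composition, pairing, unpairing, and fixing arguments. So constructive validity is closed under the rules of \NIMLL.

In Lemma~\ref{lem:pattern}, running a construction of $\sigma(p)$ on the evident construction of $\bigotimes_f x_f$ computes the pattern, the division, and the derivations. Conversely, these data yield a program, since atomic cut is a computable operation on derivations.

In \textbf{Test}, each case uses Lemma~\ref{lem:pattern} to compute a report $r$ together with derivations of its probes. It then applies the rules $\mathsf W(r,w)$ and uses the lemma again. This describes a construction of $\sigma(\nu)$ from $K_\nu$ in $\bM$. A program for $\sigma(\Sigma)\seq\sigma(g)$ therefore yields a derivation of $K\vdash_{\bM}e$, and the proof ends as for Theorem~\ref{thm:complete}. \qed
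\end{proof}

\begin{proof}[of Theorem~\ref{thm:production}]
A cut-free proof of $p\otimes p\mto p\otimes p,\ p\seq p$ would need $\vdash p\otimes p$ or $p\vdash p\otimes p$, and the count excludes both. So the sequent is unprovable.

For validity, let $\phi$ be any formula, let $A$ be its set of atoms, and put $\chi=\phi\otimes\phi$. Suppose $\supp{S}{\bB}\chi\mto\chi$, where $\bB$ is a finite base of production rules. We show $\supp{S}{\bB}\phi\mto\phi$.

Fix $z\in A$. A \emph{Horn clause} is a clause with one output, its \emph{head}; its inputs form its \emph{body}. For each formula $\xi$ over $A$ we define non-empty multisets $R(\xi)$ and $T(\xi)$ of Horn clauses over $A$:
\begin{align*}
R(a)&=a & T(a)&=a\mto z\\
R(\xi\otimes\eta)&=R(\xi),R(\eta) & T(\xi\otimes\eta)&=T(\xi),T(\eta),\ z\otimes z\mto z\\
R(\xi\mto\eta)&=T(\xi),R(\eta)' & T(\xi\mto\eta)&=R(\xi),T(\eta)
\end{align*}
Here $R(\eta)'$ is $R(\eta)$ with $z$ added to the body of one clause. By induction, $R(\xi)\vdash\xi$ and $T(\xi),\xi\vdash z$. So $H:=R(\chi),T(\chi)$ satisfies $H,\chi\mto\chi\vdash z$. By the count, the multiset of heads of $H$ equals the union of its bodies and $z$.

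For each occurrence $h$ in $H$, take a new atom $u_h$ that is not in $A$, $S$, or $\bB$. Let $\bC$ extend $\bB$ by the production rules that conclude the head of $h$ from $u_h$ and the body of $h$. Then $\supp{u_h}{\bC}h$. By monotonicity and Theorem~\ref{thm:sound}, $S$ together with all the $u_h$ derives $z$ in $\bC$.

Nothing is discharged in this derivation, and $u_h$ occurs only in its own rule, so each new rule is applied exactly once. Removing these applications cuts the tree into a finite family of derivations
\[
S_n,P_n\vdash_{\bB}q_n.
\]
Here the $S_n$ form a division of $S$, the $P_n$ together are the heads of $H$, and the $q_n$ together are the bodies of $H$ and $z$. The family is therefore \emph{balanced}: $\biguplus_nP_n$ is the multiset of the $q_n$.

If some $P_n$ is empty, then $q_n$ occurs in another $P_m$, and an atomic cut gives a smaller balanced family. So we may assume that no $P_n$ is empty. By balance, each $P_n$ is then a single atom, and the family splits into cycles. Cutting along each cycle gives a division $S=\biguplus_l S'_l$ with $S'_l,a_l\vdash_{\bB}a_l$ and $a_l\in A$. By atomic cut, $\supp{S'_l}{\bB}a_l\mto a_l$.

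An induction on $\phi$ shows that $a\mto a\vdash\phi\mto\phi$ whenever $a$ occurs in $\phi$. Also $\phi\mto\phi,\phi\mto\phi\vdash\phi\mto\phi$. Theorem~\ref{thm:sound} now gives $\supp{S}{\bB}\phi\mto\phi$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:connectives}]
For $\unit$, take $p\mto\unit\seq(p\mto\unit)\otimes(p\mto\unit)$, which the count excludes (with $\#\unit=0$). Suppose $\supp{S}{\bB}\phi\mto\unit$. If $S$ is non-empty, then no multiset supports $\phi$ in any extension of $\bB$. So $\supp{\emptyset}{\bB}\phi\mto\unit$, whether $S$ is empty or not. The division $S=S,\emptyset$ then supports the conclusion.

For $!$, take the familiar unprovable sequent ${!}(p\otimes q)\seq{!}p\otimes{!}q$. Its instances are supported because the empty multiset has only one division.

For $\oplus$, Kanovich, Kuznetsov, and Scedrov~\cite{KKS} give a sequent in $\mto$ and $\oplus$ that is unprovable in intuitionistic linear logic, but is provable once the distributive law for the additives is added. Let $P$ support $\phi\mathbin{\&}\psi$ iff it supports both $\phi$ and $\psi$. The additives are then intersection and union, so their rules and the distributive law are sound. Hence that sequent is valid. \qed
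\end{proof}

\end{document}
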